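\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Optimal Gevrey Regularity]{A Short Proof of the
Optimality of the Gevrey Index for Certain Sums of Squares in Two Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a\geq 1$ and $q\geq 2$ be integers. Bove and Mughetti proved, by
constructing and summing an asymptotic series, that
$$
D_x^2+x^{2(q-1)}D_y^2+y^{2a}D_y^2
$$
is not Gevrey $s$ hypoelliptic near the origin if $1\leq s<s_0$, where
$s_0^{-1}=1-(q-1)/(aq)$. We give a short proof of their theorem, for all
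$a$ and $q$, which needs no asymptotic expansion. It rests on an energy
inequality and on a rescaling at high frequency, and it yields a solution of
the homogeneous equation that lies outside the Beurling class of order $s_0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of the Result}

Fix two integers $a\geq1$, $q\geq2$. This paper is about the operator
\begin{equation}\label{eq:P}
P=D_x^2+x^{2(q-1)}D_y^2+y^{2a}D_y^2,\qquad (x,y)\in\R^2,
\end{equation}
where $D=-i\partial$. For $a=1$, $q=2$ it is the operator of M\'etivier
\cite{M81}, whose optimal Gevrey index is $2$. We use the following
function classes.

\begin{definition}
Let $V\subset\R^n$ be open and $s\geq1$. Given $u\in C^\infty(V)$, consider
the inequalities
$$
\sup_K|\partial^\alpha u|\leq C\,\varepsilon^{|\alpha|}\alpha!^{s}
\quad\text{for all }\alpha .
$$
We write $u\in G^s(V)$ (Gevrey class) if for each compact $K\subset V$ they
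hold with some $\varepsilon$ and $C$. We write $u\in\mathscr{B}^s(V)$
(Beurling class) if for each compact $K\subset V$ and each $\varepsilon>0$
they hold with some $C$. A subscript $0$ indicates compact support in $V$.

The operator $P$ is Gevrey $s$ hypoelliptic in $U$ if $u\in\mathscr{D}'(V)$
and $Pu\in G^s(V)$ imply $u\in G^s(V)$, for all open $V\subset U$.
\end{definition}

Membership in these classes is a local property, and
$G^s\subset\mathscr{B}^{s'}$ when $s<s'$.

The operator $P$ is elliptic except at the origin. Its characteristic set
consists of the two half lines $x=y=\xi=0$, $\pm\eta>0$. These are not
symplectic, so Treves' conjecture \cite{T} predicts that $P$ is not analytic
hypoelliptic. Define $s_0>1$ and $\theta\in(0,1)$ by
\begin{equation}\label{eq:theta}
\theta=\frac1{s_0}=1-\frac{q-1}{aq}.
\end{equation}
Bove and Mughetti \cite{BM} observe that the method of \cite{BM20} gives the
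Gevrey $s_0$ hypoellipticity of $P$, and their main theorem says that no
smaller index works. We prove that theorem in the following, slightly more
precise, form.

\begin{theorem}\label{th:main}
There is a smooth solution of $Pu=0$, defined near the origin, which is not
of class $\mathscr{B}^{s_0}$ in any neighborhood of the origin.

In particular, for $1\leq s<s_0$, the operator $P$ is not Gevrey $s$
hypoelliptic in any neighborhood of the origin, and it is not analytic
hypoelliptic there.
\end{theorem}

The earlier proofs known to us all follow the scheme of \cite{M81}. One
solves infinitely many transport equations, estimates their solutions with
precise factorial bounds, and sums the resulting series with cutoff
functions. In \cite{M81}, and in Chinni's work \cite{Ch} on a related family,
the estimates use recurrence relations among the eigenfunctions of an
ordinary differential operator. For
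$$
Q=D_x^2+x^{2(q-1)}
$$
such relations are in general unavailable, and most of \cite{BM} is devoted to
estimating the terms of the series without them. The argument there is
completed by a global regularity estimate and by a theorem of \cite{M80}
that passes from Gevrey to Beurling classes. None of these steps occurs
below. In exchange our proof is indirect, and it gives no asymptotic
description of the singular solution.

Here is the idea. In Section 2 we take the Fourier transform in $y$ and
rescale around a large frequency $\lambda$. As $\lambda\to\infty$, the
operator $P$ turns into $D_t^{2a}+Q$ and the weight
$\exp(\tau s_0|\eta|^\theta)$ turns into $e^{\tau t}$. In Section 3 we deduce,
by rescaling at a point where the weighted Fourier transform is largest, an a
priori estimate for all $\tau>0$ outside a countable set. This estimate
applies to functions already known to be in $\mathscr{B}^{s_0}_0$. In Section
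4 we solve $Pu=f$ near the origin. In Section 5 we take $f$ concentrated at
frequency $\lambda$. If all the corresponding solutions were of class
$\mathscr{B}^{s_0}$, the estimate would produce in the limit a fundamental
solution of $D_t^{2a}+\mu_0$ whose Fourier transform extends to the upper half
plane; here $\mu_0$ is the lowest eigenvalue of $Q$. This is impossible,
because $z^{2a}+\mu_0$ has a zero there. Two elementary inequalities are
proved in the Appendix.

Several of these ideas come from earlier work. The scaling and the limit
operator are, up to a change of variable, those of \cite{M81} and \cite{BM}.
The principle that complex values of $z$ at which a family such as $Q+z^{2a}$
is not invertible obstruct analytic hypoellipticity is well known; for two
variables see Christ \cite{C}. The use of functional analysis to extract
inequalities from a regularity hypothesis is also classical, see \cite{M80}.
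Exponential weights avoiding the roots of a limit operator go back to Agmon
and Nirenberg \cite{AN}; see also \cite{LM}. Proving an estimate by rescaling
at a maximum point is the method of Gidas and Spruck \cite{GS}, and its
version for weighted norms is standard in gluing problems \cite{PR}. Our
contribution is to apply this method in the frequency variable, where it
replaces the whole asymptotic construction.

Apart from textbook functional analysis and the existence of cutoff functions
in $G^\sigma$ for $\sigma>1$, we use three classical facts.
\begin{itemize}
\item[(i)] $L^2(\R)$ has an orthonormal basis of real Schwartz functions
$\varphi_j$, $j\geq0$, with $Q\varphi_j=\mu_j\varphi_j$ and $\mu_j>0$
\cite[Chapter 2]{BS}. They are real analytic, as they solve linear
differential equations with leading coefficient $1$ and polynomial
coefficients.
\item[(ii)] An elliptic operator with analytic coefficients is Gevrey $s$
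hypoelliptic for every $s\geq1$ \cite[Theorem 8.6.1]{H}.
\item[(iii)] The operator $P$ is $C^\infty$ hypoelliptic by H\"ormander's
theorem \cite{H67}, since $\partial_x$ and $x^{q-1}\partial_y$ satisfy the
bracket condition. If $f$ is analytic near the origin, then $Pg=f$ has an
analytic solution near the origin by the Cauchy--Kovalevskaya theorem, since
$x=0$ is noncharacteristic.
\end{itemize}
Fact (iii) enters only in the last paragraph of the proof, where it is used to
obtain a smooth solution of the homogeneous equation.

\section{Rescaling the Operator}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the
scalar product of $L^2(\R_x)$, and $\|\cdot\|_0$ for the norm of $L^2(\R^2)$.
Functions of two variables are often regarded as functions of the second one
with values in $L^2(\R_x)$. For $v\in C_0^\infty(\R^2)$ let
$\hat v(x,\eta)=\int e^{-iy\eta}v(x,y)\,dy$. Then
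\begin{equation}\label{eq:Phat}
\widehat{Pv}=D_x^2\hat v+\big(x^{2(q-1)}+D_\eta^{2a}\big)(\eta^2\hat v).
\end{equation}

For $\lambda>0$ we introduce a variable $t$ by
$$
\eta=\lambda+\lambda^{1-\theta}t=\lambda\,m_\lambda(t),\qquad
m_\lambda(t)=1+\lambda^{-\theta}t,
$$
and we set
$$
S_\lambda v(x,t)=\lambda^{1-\theta-\frac1{2q}}\,
\hat v\big(\lambda^{-\frac1q}x,\lambda m_\lambda(t)\big),
\qquad
T_\lambda v=\lambda^{\frac2q}\,m_\lambda^2\,S_\lambda v .
$$
By \eqref{eq:theta}, $2a(1-\theta)=2-2/q$. Hence each of the three terms in
\eqref{eq:Phat} acquires the factor $\lambda^{2/q}$ under this change of
variables, and where $m_\lambda>0$ we have
\begin{equation}\label{eq:L}
S_\lambda Pv=L_\lambda T_\lambda v,\qquad
L_\lambda=D_t^{2a}+m_\lambda^{-2}D_x^2+x^{2(q-1)} .
\end{equation}
With $\kappa=1-\theta+2/q>0$, we also have there
\begin{equation}\label{eq:norms}
\|S_\lambda v(t)\|\,dt=\|\hat v(\eta)\|\,d\eta,\qquad
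\|T_\lambda v(t)\|=m_\lambda(t)^{2-\kappa}\,\eta^\kappa\|\hat v(\eta)\| .
\end{equation}

Put $\rho(\eta)=s_0|\eta|^\theta$ and, for $\tau>0$,
$$
N_\tau(v)=\sup_{\eta\geq0}\ \eta^\kappa e^{\tau\rho(\eta)}\|\hat v(\eta)\|,
\qquad
M_\tau(v)=\int_\R e^{\tau\rho(\eta)}\|\hat v(\eta)\|\,d\eta .
$$
By Lemma \ref{lem:decay}, both are finite for every $\tau$ if
$v\in\mathscr{B}^{s_0}_0(\R^2)$.

As $\lambda\to\infty$ we have $m_\lambda(t)\to1$ and
$$
\rho(\lambda m_\lambda(t))-\rho(\lambda)
=s_0\lambda^\theta\big((1+\lambda^{-\theta}t)^\theta-1\big)\longrightarrow t,
$$
uniformly on any compact interval $I$. Therefore \eqref{eq:norms} gives
\begin{align}
e^{\tau\rho(\lambda)}\,\|T_\lambda v(t)\|
&\leq(1+o(1))\,e^{-\tau t}N_\tau(v),\qquad t\in I,\label{eq:N}\\
e^{\tau\rho(\lambda)}\int_I e^{\tau t}\|S_\lambda v(t)\|\,dt
&\leq(1+o(1))\,M_\tau(v),\label{eq:M}
\end{align}
where $o(1)\to0$ as $\lambda\to\infty$, uniformly in $v$ and $t\in I$.

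The next lemma allows us to pass to the limit in \eqref{eq:L}.

\begin{lemma}\label{lem:comp}
Let $\lambda_n\to\infty$ and $W_n\in\mathscr{S}(\R^2)$. Assume that, for
every compact interval $I$,
\begin{equation}\label{eq:hyp}
\limsup_{n\to\infty}\Big(\sup_{t\in I}\|W_n(t)\|
+\int_I\|L_{\lambda_n}W_n(t)\|\,dt\Big)<\infty .
\end{equation}
Then a subsequence of $W_n(t)$ converges in $L^2(\R_x)$, locally uniformly in
$t\in\R$, to a continuous function $W(t)$. Along this subsequence, for
every $j$,
\begin{equation}\label{eq:lim}
\langle L_{\lambda_n}W_n,\varphi_j\rangle\longrightarrow
(D_t^{2a}+\mu_j)\langle W,\varphi_j\rangle
\quad\text{in }\mathscr{D}'(\R_t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $T>0$, and let $\Pi=\R\times[-T,T]$ and $\zeta(t)=T^2-t^2$. Take $n$ large,
so that $\frac12\leq m_{\lambda_n}\leq2$ on $[-T,T]$, and write
$$
w=W_n,\qquad e_j=\|\zeta^j\partial_t^jw\|_{L^2(\Pi)} .
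$$
The constants below do not depend on $n$. By \eqref{eq:hyp}, both $e_0$ and
$\int_\Pi(L_{\lambda_n}w)\,\zeta^{2a}\bar w$ are bounded. In this integral we
integrate by parts $a$ times in $t$ in the term containing $D_t^{2a}$, and once
in $x$ in the term containing $D_x^2$. There are no boundary terms, and
Leibniz' formula gives
$$
\big|\partial_t^a(\zeta^{2a}w)-\zeta^{2a}\partial_t^aw\big|
\leq C\sum_{j<a}\zeta^{a+j}|\partial_t^jw|\quad\text{on }\Pi .
$$
Taking real parts and using Lemma \ref{lem:interp}, we get
$$
e_a^2+\tfrac14\|\zeta^a\partial_xw\|_{L^2(\Pi)}^2
+\|\zeta^ax^{q-1}w\|_{L^2(\Pi)}^2
\leq C+Ce_a\sum_{j<a}e_j\leq C'+\tfrac12e_a^2 .
$$
So the left hand side is bounded, and by Lemma \ref{lem:interp} so is $e_1$.

Thus $W_n$, $\partial_tW_n$, $\partial_xW_n$ and $x^{q-1}W_n$ are bounded in
$L^2(\Pi')$, where $\Pi'=\R\times[-T/2,T/2]$. Since $q\geq2$, the last bound
makes the $L^2$ norm of $W_n$ over $\Pi'\cap\{|x|>A\}$ uniformly small for
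large $A$. By Rellich's theorem a subsequence converges in $L^2(\Pi')$. The
bound on $\partial_tW_n$ gives $\|W_n(t)-W_n(t')\|\leq C|t-t'|^{1/2}$ on
$[-T/2,T/2]$, so the convergence is uniform in $t$ on this interval. A
diagonal argument in $T$ proves the first assertion.

For \eqref{eq:lim}, write
$$
\langle L_{\lambda_n}W_n,\varphi_j\rangle
=D_t^{2a}\langle W_n,\varphi_j\rangle
+\big\langle W_n,(m_{\lambda_n}^{-2}D_x^2+x^{2(q-1)})\varphi_j\big\rangle ,
$$
and note that $(m_{\lambda_n}^{-2}D_x^2+x^{2(q-1)})\varphi_j\to\mu_j\varphi_j$
in $L^2(\R_x)$, locally uniformly in $t$.
\end{proof}

\section{A Weighted A Priori Estimate}

From now on
$$
\Omega=(-r,r)^2,\qquad r=\frac1{4a}.
$$
We call $\tau>0$ \emph{admissible} if none of the polynomials $z^{2a}+\mu_j$,
$j\geq0$, vanishes on the line $\im z=\tau$. All but countably many $\tau>0$
are admissible.

\begin{proposition}\label{prop:est}
For every admissible $\tau$ there is a constant $C_\tau$ such that
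\begin{equation}\label{eq:est}
N_\tau(v)\leq C_\tau\big(M_\tau(Pv)+\|v\|_0\big)
\qquad\text{for all }v\in\mathscr{B}^{s_0}_0(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Since $N_\tau$ is finite on $\mathscr{B}^{s_0}_0(\Omega)$, we can
normalize and find $v_n$ in this space with
$$
N_\tau(v_n)=1,\qquad M_\tau(Pv_n)+\|v_n\|_0\longrightarrow0 .
$$
The continuous function $\eta^\kappa e^{\tau\rho(\eta)}\|\hat v_n(\eta)\|$
tends to $0$ at $+\infty$ by Lemma \ref{lem:decay}, so it takes the value $1$
at some $\lambda_n>0$. The Cauchy--Schwarz inequality gives
$\sup_\eta\|\hat v_n(\eta)\|\leq\sqrt{2r}\,\|v_n\|_0\to0$, and this forces
$\lambda_n\to\infty$.

Let $W_n=e^{\tau\rho(\lambda_n)}T_{\lambda_n}v_n$. By
\eqref{eq:L}--\eqref{eq:M}, on every compact interval $I$,
$$
\|W_n(0)\|=1,\qquad \|W_n(t)\|\leq(1+o(1))e^{-\tau t},\qquad
\int_I\|L_{\lambda_n}W_n(t)\|\,dt\to0 .
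$$
Lemma \ref{lem:comp} provides a limit $W$ with $\|W(0)\|=1$, whose
coefficients $c_j=\langle W,\varphi_j\rangle$ satisfy
$$
(D_t^{2a}+\mu_j)c_j=0,\qquad |c_j(t)|\leq e^{-\tau t}\quad\text{on }\R .
$$
Now $c_j$ is a linear combination of the exponentials $e^{izt}$ with
$z^{2a}+\mu_j=0$. For none of these is $\im z=\tau$, so $e^{\tau t}c_j(t)$ can
be bounded on the whole line only if $c_j=0$. Thus all $c_j$ vanish, which
contradicts $\|W(0)\|=1$.
\end{proof}

\section{Solving the Equation Near the Origin}

Fix $\sigma$ with $1<\sigma<s_0$. Choose $\psi\in G_0^\sigma((-r,r))$ with
$0\leq\psi\leq1$ and $\psi=1$ near $0$. Put $K=\supp\psi\times\supp\psi$, and
choose $\chi\in G_0^\sigma(\Omega)$ with $\chi=1$ near $K$. We identify
$L^2(K)$ with the functions in $L^2(\R^2)$ that vanish outside $K$.

\begin{lemma}\label{lem:solve}
There is a bounded linear operator $E\colon L^2(K)\to L^2(\Omega)$ such that
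$PEf=f$ in $\Omega$. Moreover
$$
P(\chi Ef)=f+Rf,
$$
where $Rf\in G_0^\sigma(\Omega)$ and, for every $\tau>0$,
\begin{equation}\label{eq:R}
M_\tau(Rf)\leq C_\tau\|f\|_0,\qquad f\in L^2(K).
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in C_0^\infty(\Omega)$, and let $P^*$ be the formal adjoint of $P$.
Integration by parts and Poincar\'e's inequality
$\|v\|_0\leq2r\|\partial_xv\|_0$ give
\begin{align*}
\re\int(P^*v)\bar v
&=\|\partial_xv\|_0^2+\|x^{q-1}\partial_yv\|_0^2+\|y^a\partial_yv\|_0^2
-a(2a-1)\|y^{a-1}v\|_0^2\\
&\geq(4a^2-2a^2)\|v\|_0^2 .
\end{align*}
Hence $\|v\|_0\leq\|P^*v\|_0$, and the functional $P^*v\mapsto\int v\bar f$
is well defined and has norm at most $\|f\|_0$. Let $Ef$ be the unique element
of the closure of $P^*C_0^\infty(\Omega)$ in $L^2(\Omega)$ that represents it.
Then $E$ is linear, $\|Ef\|_{L^2(\Omega)}\leq\|f\|_0$, and $PEf=f$.

Since $\chi f=f$, we have $Rf=[P,\chi]Ef$. In $\Omega\setminus K$ the operator
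$P$ is elliptic and $PEf=0$, so $Ef$ is analytic there. The coefficients of
$[P,\chi]$ belong to $G_0^\sigma(\Omega\setminus K)$. Hence
$Rf\in G_0^\sigma(\Omega)$, and $M_\tau(Rf)<\infty$. Thus
$f\mapsto\widehat{Rf}$ maps $L^2(K)$ into the Banach space
$L^1(\R,e^{\tau\rho(\eta)}d\eta;L^2(\R_x))$. Its graph is closed, because it
is continuous as a map into $\mathscr{S}'(\R^2)$. The closed graph theorem
gives \eqref{eq:R}.
\end{proof}

\section{End of the Proof}

For $n=1,2,\ldots$ define
$$
f_n(x,y)=n^{\frac1{2q}}\varphi_0(n^{\frac1q}x)\,\psi(x)\psi(y)\,e^{iny},
\qquad u_n=Ef_n .
$$
Each $f_n$ is of class $G^\sigma$, is supported in $K$, and is
\emph{analytic near the origin}. We have $\|f_n\|_0\leq1$ and
$\|\hat f_n(\eta)\|\leq|\hat\psi(\eta-n)|$. Since
$\rho(\eta)\leq\rho(n)+\rho(\eta-n)$, it follows from Lemma \ref{lem:decay}
that
\begin{equation}\label{eq:Mf}
M_\tau(f_n)\leq e^{\tau\rho(n)}\int_\R e^{\tau\rho(\eta)}|\hat\psi(\eta)|\,d\eta
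=C_\tau e^{\tau\rho(n)} .
\end{equation}
Furthermore
$$
S_nf_n(x,t)=\psi(n^{-\frac1q}x)\varphi_0(x)\cdot
n^{1-\theta}\hat\psi(n^{1-\theta}t).
$$
As $\theta<1$ and $\int\hat\psi=2\pi\psi(0)=2\pi$, this shows that
\begin{equation}\label{eq:delta}
\int_\R\|S_nf_n(t)\|\,dt\leq\|\hat\psi\|_{L^1},\qquad
\langle S_nf_n,\varphi_0\rangle\longrightarrow2\pi\delta
\quad\text{in }\mathscr{D}'(\R).
\end{equation}

\begin{proposition}\label{prop:sing}
For some $n$, the function $u_n$ is not of class $\mathscr{B}^{s_0}$ in any
neighborhood of the origin.
\end{proposition}

\begin{proof}
Assume that every $u_n$ is of class $\mathscr{B}^{s_0}$ in some neighborhood
of the origin, which may depend on $n$. Away from the origin $u_n$ is of class
$G^\sigma$, by ellipticity. Therefore
$$
v_n=\chi u_n\in\mathscr{B}^{s_0}_0(\Omega),\qquad Pv_n=f_n+Rf_n ,
$$
and $\|v_n\|_0$ is bounded. By \eqref{eq:est}, \eqref{eq:R} and \eqref{eq:Mf},
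for every admissible $\tau$,
$$
N_\tau(v_n)\leq C_\tau e^{\tau\rho(n)},
$$
with $C_\tau$ independent of $n$.

Let $W_n=T_nv_n$, and let $I$ be a compact interval. By \eqref{eq:N},
$$
\|W_n(t)\|\leq(1+o(1))\,C_\tau e^{-\tau t},\qquad t\in I .
$$
By \eqref{eq:L} we have $L_nW_n=S_nf_n+S_nRf_n$. The first term is controlled
by \eqref{eq:delta}. For the second, \eqref{eq:M} and \eqref{eq:R} with
$\tau=1$ give
$$
\int_I\|S_nRf_n(t)\|\,dt\leq C_I\,e^{-\rho(n)}\longrightarrow0 .
$$
So Lemma \ref{lem:comp} applies. If $W$ is the resulting limit, the continuous
function $c=\langle W,\varphi_0\rangle$ satisfies
\begin{equation}\label{eq:c}
(D_t^{2a}+\mu_0)c=2\pi\delta,\qquad
|c(t)|\leq C_\tau e^{-\tau t}\ \text{ on $\R$, for every admissible }\tau .
\end{equation}

Let $z=\mu_0^{1/(2a)}e^{i\pi/(2a)}$, so that $z^{2a}+\mu_0=0$ and $\im z>0$.
Choose admissible numbers $\tau_1<\im z<\tau_2$. Using \eqref{eq:c} with
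$\tau_1$ for $t<0$ and with $\tau_2$ for $t>0$, we see that
$b(t)=e^{-izt}c(t)$ is integrable on $\R$. It solves
$((D_t+z)^{2a}+\mu_0)b=2\pi\delta$. Hence its Fourier transform, which is
continuous, satisfies
$$
\big((\xi+z)^{2a}+\mu_0\big)\,\hat b(\xi)=2\pi,\qquad\xi\in\R .
$$
At $\xi=0$ the left hand side vanishes. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $n$ as in Proposition \ref{prop:sing}. Since $Pu_n=f_n$ is analytic near
the origin and $G^s\subset\mathscr{B}^{s_0}$ for $1\leq s<s_0$, the failure of
Gevrey $s$ hypoellipticity is already proved. Finally, by (iii) there is an
analytic function $g$ with $Pg=f_n$ near the origin. Then $u=u_n-g$ solves
$Pu=0$ there, and it is smooth by (iii). Like $u_n$, it is not of class
$\mathscr{B}^{s_0}$ in any neighborhood of the origin.
\end{proof}

\setcounter{section}{0}
\renewcommand\thesection{\Alph{section}}
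\section{Appendix: Two Elementary Estimates}

Both lemmas are standard. We include the proofs for completeness.

\begin{lemma}\label{lem:decay}
If $v\in\mathscr{B}_0^{s_0}(\R^2)$, then
$\|\hat v(\eta)\|=O(e^{-\tau\rho(\eta)})$ for every $\tau>0$. The same holds
for $|\hat\psi(\eta)|$ if $\psi\in\mathscr{B}_0^{s_0}(\R)$.
\end{lemma}

\begin{proof}
For every $\varepsilon>0$ and every integer $k\geq0$,
$$
|\eta|^k\|\hat v(\eta)\|=\big\|\widehat{D_y^kv}(\eta)\big\|
\leq C_\varepsilon(\varepsilon k^{s_0})^k .
$$
Taking for $k$ the integer part of $(|\eta|/(e\varepsilon))^\theta$, we get
$$
\|\hat v(\eta)\|\leq C_\varepsilon e^{-k}
\leq eC_\varepsilon\exp\big(-(|\eta|/(e\varepsilon))^\theta\big),
$$
and $\varepsilon$ is arbitrary. The proof for $\psi$ is identical.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $T>0$, $\zeta(t)=T^2-t^2$ and $w\in\mathscr{S}(\R^2)$. Let $e_j$ be the norm
of $\zeta^j\partial_t^jw$ in $L^2(\R\times[-T,T])$. For every $\varepsilon>0$
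there is a constant $C_\varepsilon$, independent of $w$, such that
$$
e_0+\cdots+e_{a-1}\leq\varepsilon e_a+C_\varepsilon e_0 .
$$
\end{lemma}

\begin{proof}
For $j\geq1$, one integration by parts in $t$ gives
$e_j^2\leq e_{j-1}(e_{j+1}+4jTe_j)$. Hence
$e_j\leq\varepsilon e_{j+1}+C_\varepsilon e_{j-1}$ for every $\varepsilon>0$.
We claim that
$$
e_j\leq\varepsilon e_{j+1}+C_\varepsilon e_0
\qquad\text{for all } j\geq0,\ \varepsilon>0,
$$
with constants depending on $j$. This is trivial for $j=0$. If it holds for
$j-1$, then the term $C_\varepsilon e_{j-1}$ above is at most
$\frac12e_j+C'_\varepsilon e_0$, and absorbing $\frac12e_j$ proves it for $j$.
Applying the claim successively for $j=0,\ldots,a-1$ gives the lemma.
\end{proof}

\end{document}
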